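\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\bla}{\boldsymbol{\lambda}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\BH}{\mathcal{B}(\mathcal{H})}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\dd}[3]{\Delta_{\la_1,\dots,#1}^{(#2)}\left(#3\right)}

\begin{document}

\title[Higher order spectral shift: a short proof]{Higher order spectral shift
for unbounded operators: a short proof}
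\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Skripka's theorem that the higher order
spectral shift measures of an unbounded self-adjoint operator and a
Hilbert--Schmidt perturbation are absolutely continuous, with densities given by
a recursive formula. The recursion follows by one integration by parts from an
identity between Fourier transforms. The measures themselves come from a first
order differential identity for Riesz idempotents. One argument covers every
order $p\geq3$ and every semi-finite von Neumann algebra, and it gives the bound
on the total variation conjectured by Koplienko.
\end{abstract}

\maketitle

\section{Introduction}

Fix a von Neumann algebra $\M$ on a separable Hilbert space $\mathcal H$, with a
semi-finite normal faithful trace $\tau$. Let $H_0$ be a self-adjoint operator
affiliated with $\M$, bounded or not, let $V=V^*\in\M$, and put $H_x=H_0+xV$.
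We are concerned with the trace of the Taylor remainder
\[
R_p(f)=f(H_0+V)-\sum_{j=0}^{p-1}\frac1{j!}\frac{d^j}{dx^j}\bigg|_{x=0}f(H_x).
\]
Here $f$ lies in the class $\W_p$ of $C^p$-functions for which
$f,f',\dots,f^{(p)}$ are Fourier transforms of finite measures. This class
contains the set $\mathfrak R_b$ of bounded rational functions on $\R$.

A spectral shift measure of order $p$ is a measure $\nu_p$ such that
\begin{equation}\label{tr}
\tau[R_p(f)]=\int_\R f^{(p)}(t)\,d\nu_p(t).
\end{equation}
For $\M=\BH$ and $\tau(|V|^p)<\infty$, absolutely continuous measures with this
property were found by Krein \cite{Krein} when $p=1$ and by Koplienko \cite{Kop}
when $p=2$. Koplienko's conjecture asks for a real measure $\nu_p$ of total
variation at most $\tau(|V|^p)/p!$ for each $p\geq3$. Dykema and Skripka
\cite{ds} constructed $\nu_p$ for $\tau(V^2)<\infty$ in three cases:
\begin{itemize}
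\item[(a)] $\M=\BH$ and $p\geq3$;
\item[(b)] $\M$ is arbitrary and $p=3$;
\item[(c)] $\M$ is finite, $V$ is free from the resolvent of $H_0$, and $p\geq3$.
\end{itemize}
In these cases there is, for $k=p-1$, a finite complex measure $m_k$ on $\R^k$
with
\begin{equation}\label{m}
m_k(A_1\times\dots\times A_k)=\tau\big[E_{H_0}(A_1)V\cdots E_{H_0}(A_k)V\big]
\end{equation}
for all Borel sets $A_j$, where $E_{H_0}$ is the spectral measure of $H_0$
\cite[Theorems 4.1 and 4.5]{ds}. One can therefore write down the function
\begin{align}\label{eta}
\eta_p(t)&=\frac{\tau(V^{p-1})}{(p-1)!}-\nu_{p-1}((-\infty,t))\\ \nonumber
&\quad-\frac1{(p-1)!}\int_{\R^{p-1}}\dd{\la_{p-1}}{p-2}{(\la-t)_+^{p-2}}
\,dm_{p-1}(\la_1,\dots,\la_{p-1}),
\end{align}
in which $\Delta$ is the divided difference in the variable $\la$. For bounded
$H_0$, this is the density of $\nu_p$ \cite{ds}. Skripka's theorem
\cite[Theorem 4.1]{Sk} treats unbounded $H_0$. It says that
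$d\nu_p=\eta_p\,dt$ in cases (a) and (c), and that in case (b) the formula
\eqref{tr} holds for $f\in\mathfrak R_b$ with $\eta_3\,dt$ in place of $d\nu_3$.

The proof in \cite{Sk} starts from the existence theorems of \cite{ds}. It
computes the Cauchy transform of $\eta_p$ through boundary values of logarithmic
integrals of splines, and then analyzes $\eta_p$ at infinity. A more direct
method, using multiple operator integrals, integration by parts and induction
from Koplienko's theorem, was introduced in \cite{Sk2}. Potapov, Skripka and
Sukochev \cite{PSS} later obtained an integrable density whenever
$\tau(|V|^p)<\infty$, with an unspecified constant in place of $1/p!$, from deep
estimates for multilinear Schur multipliers.

Here we prove Skripka's theorem (see Theorem \ref{main}) without using any of
these trace formulas and without distinguishing cases. The Dyson expansion gives
\[
\ii s\,\widehat{\nu_p}(s)=\widehat{\nu_{p-1}}(s)
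-\frac{\widehat{\mu_{p-1}}(s)}{(p-1)!},
\]
where the finite measure $\mu_{p-1}$ represents the trace of the operator
derivative of order $p-1$. Thus the distributional derivative of $\nu_p$ is a
finite measure, and \eqref{eta} is its primitive. This observation (section
\ref{sec:main}) replaces the whole argument of \cite{Sk}. Section \ref{sec:ex}
replaces the existence theorems imported there from \cite{ds}; a reader who
grants them can skip it (see Remark \ref{skip}). We need the measure $m_{p-1}$
only because it occurs in the statement \eqref{eta}.

The closest predecessor of section \ref{sec:main} is \cite{Sk2}, which passes
from one order to the next by integration by parts and contains a version of
Lemma \ref{der}(i). Averaging along the segment $H_x$ is as in \cite{ds,PSS}.
Section \ref{sec:ex} is inspired by Hein\"avaara's tracial joint spectral
measures \cite{Hei}. The function $h_1$ used there and its representing measure
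are due to Dinh, Le and Vuong \cite[Lemma 3.2]{DLV} for matrices, and to
P\u{a}unescu, R\u{a}dulescu and Thom \cite[Section 3]{PRT} for finite von Neumann
algebras; we include the short argument of \cite{PRT}. To our knowledge, the new
ingredient is the identity \eqref{key}, which leads from $h_1$ directly to the
spectral shift measures of all orders.

We write $\Lc_k=\{W\in\M:\norm{W}_k=\tau(|W|^k)^{1/k}<\infty\}$, so that
$\Lc_k\subset\Lc_{k+1}$. For a finite complex measure $\mu$ on $\R$, we denote
its total variation by $\norm{\mu}$ and put
$\widehat\mu(s)=\int_\R e^{\ii st}\,d\mu(t)$. The elements of $\W_k$ are thus the
functions $f=\widehat\rho$ with $\int_\R(1+|s|^k)\,d|\rho|(s)<\infty$. Finally,
$\sigma_k$ is the uniform probability measure on the simplex
$\{\theta\in[0,1]^k:\theta_1+\dots+\theta_k=1\}$.

\section{Preliminaries}

We recall some classical facts and compute the trace of the remainder for
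exponential functions. Throughout, $k\geq2$.

\subsection{Divided differences}

For $\bla=(\la_1,\dots,\la_k)\in\R^k$ and $g\in C^{k-1}(\R)$, the
Hermite--Genocchi formula (see, e.g., \cite{deBoor}) reads
\[
\dd{\la_k}{k-1}{g}=\frac1{(k-1)!}\int g^{(k-1)}(\theta\cdot\bla)\,d\sigma_k(\theta).
\]
Take $g(\la)=\varepsilon^{-1}\int_t^{t+\varepsilon}(\la-u)_+^{k-1}\,du$ and let
$\varepsilon\downarrow0$. Then $g^{(k-1)}/(k-1)!$ increases to
$\chi_{(t,\infty)}$, while away from $t$ the function $g$ tends to
$(\la-t)_+^{k-1}$ with all derivatives. Hence
\begin{equation}\label{HG}
\dd{\la_k}{k-1}{(\la-t)_+^{k-1}}=\sigma_k\{\theta:\theta\cdot\bla>t\},
\qquad t\notin\{\la_1,\dots,\la_k\}.
\end{equation}

\subsection{Transforms of a measure}

\begin{prop}[{See \cite[Section 59]{AG}}]\label{Nev}
Suppose that $h$ is holomorphic in the upper half-plane $\C_+$, that
$\im h\leq0$, and that $\ii y\,h(\ii y)$ has a finite limit $c$ as
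$y\to\infty$. Then $h(z)=\int_\R(z-t)^{-1}\,d\omega(t)$ for a unique positive
measure $\omega$, and $\omega(\R)=c$.
\end{prop}

\begin{prop}[See \cite{Sch}]\label{BS}
A bounded continuous function $F$ on $\R$ equals $\widehat\mu$ for some $\mu$
with $\norm\mu\leq C$ if and only if
$\left|\int_\R Fg\,ds\right|\leq C\norm{\widehat g}_\infty$ for all $g\in L^1(\R)$.
\end{prop}

The second statement is the Riesz representation theorem applied to the
functional $\widehat g\mapsto\int Fg$. It shows that, for fixed $C$, the class of
such $F$ is stable under pointwise limits of sequences, provided the limit is
continuous, and under averages of jointly continuous families.

\subsection{Operator derivatives}

If $V=V^*\in\Lc_k$ and $U_n\to U$ strongly, where $U_n,U\in\M$ are unitary, then
\begin{equation}\label{so}
\norm{(U_n-U)V}_k\to0\quad\text{and}\quad\norm{V(U_n-U)}_k\to0.
\end{equation}
For $V\in\Lc_2$, the first limit follows from normality of $\tau$ and the bound
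$\norm{Y}_k^k\leq\norm{Y}^{k-2}\norm{Y}_2^2$. It extends to $\Lc_k$ by density,
and the second limit follows by taking adjoints.

For $H=H^*$ affiliated with $\M$ and $V=V^*\in\Lc_k$, put
\begin{align*}
\Phi_k(s;H,V)&=\int\tau\big[e^{\ii s\theta_1H}V\cdots e^{\ii s\theta_kH}V\big]
\,d\sigma_k(\theta),\\
F_k(s)&=\int_0^1\frac{(1-x)^{k-1}}{(k-1)!}\,\Phi_k(s;H_x,V)\,dx.
\end{align*}
The unitaries $e^{\ii sH_x}$ are strongly continuous in $(s,x)$. By \eqref{so}
and H\"older's inequality, $\Phi_k(s;H_x,V)$ is therefore continuous in $(s,x)$
and bounded by $\norm{V}_k^k$. Taking adjoints and reversing the order of the
$\theta_j$ gives
\begin{equation}\label{sym}
\Phi_k(-s;H,V)=\overline{\Phi_k(s;H,V)}.
\end{equation}

\begin{lemma}\label{der}
Let $V=V^*\in\Lc_k$. Then
\begin{itemize}
\item[(i)] $\tau\big[\frac{d^k}{dx^k}e^{\ii sH_x}\big]=(\ii s)^k\Phi_k(s;H_x,V)$;
\item[(ii)] $R_k(f)\in\Lc_1$ and $\tau[R_k(f)]=\int_\R(\ii s)^kF_k(s)\,d\rho(s)$
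for $f=\widehat\rho\in\W_k$;
\item[(iii)] $\ii s\,F_{k+1}(s)=F_k(s)-\frac1{k!}\Phi_k(s;H_0,V)$.
\end{itemize}
\end{lemma}

\begin{proof}
By the Dyson expansion (see, e.g., \cite[Section X.12]{RS}), the map
$x\mapsto e^{\ii sH_x}$ is smooth in the operator norm, and for every $j\geq1$
\begin{equation}\label{Dyson}
\frac{d^j}{dx^j}e^{\ii sH_x}=(\ii s)^j\int e^{\ii s\theta_1H_x}V\cdots
e^{\ii s\theta_jH_x}Ve^{\ii s\theta_{j+1}H_x}\,d\sigma_{j+1}(\theta).
\end{equation}
For $j=k$, the integrand is bounded and continuous in $(s,x,\theta)$ in the norm
$\norm\cdot_1$, again by \eqref{so}. So $\tau$ can be moved inside the integrals
below.

(i) Under the trace, the last exponential in \eqref{Dyson} merges with the first.
The map $\theta\mapsto(\theta_1+\theta_{k+1},\theta_2,\dots,\theta_k)$ carries
$\sigma_{k+1}$ to $k\theta_1\,d\sigma_k(\theta)$, because the fiber over a point
has length proportional to its first coordinate. Both $\sigma_k$ and the
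integrand of $\Phi_k$ are invariant under cyclic shifts of $\theta$. Hence the
weight $k\theta_1$ can be replaced by $\theta_1+\dots+\theta_k=1$.

(ii) The derivative \eqref{Dyson} has norm at most $|s|^j\norm V^j$, so
$f(H_x)=\int e^{\ii sH_x}\,d\rho(s)$ can be differentiated $k$ times under the
integral sign. Now apply (i) to Taylor's formula
\[
R_k(f)=\int_\R\int_0^1\frac{(1-x)^{k-1}}{(k-1)!}\,
\frac{d^k}{dx^k}e^{\ii sH_x}\,dx\,d\rho(s).
\]

(iii) Take the trace of
$R_{k+1}(f)=R_k(f)-\frac1{k!}\frac{d^k}{dx^k}\big|_{x=0}f(H_x)$ for
$f(t)=e^{\ii st}$ and divide by $(\ii s)^k$. The case $s=0$ follows by
continuity.
\end{proof}

\section{Existence of the measures}\label{sec:ex}

The purpose of this section is the following estimate.

\begin{thm}\label{ex}
Let $k\geq2$, let $H=H^*$ be affiliated with $\M$, and let $V=V^*\in\Lc_k$. Then
$\Phi_k(\cdot\,;H,V)=\widehat\mu$ for a real measure $\mu$ with
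$\norm\mu\leq\tau(|V|^k)$.
\end{thm}

We begin with two lemmas on finite traces.

\begin{lemma}[{\cite[Lemma 3.1]{PRT}}]\label{Lyap}
Let $\tau(I)<\infty$. If the spectrum of $Y\in\M$ lies in the closed lower
half-plane, then $\im\tau(Y)\leq0$.
\end{lemma}

\begin{proof}
Replacing $Y$ by $Y-\ii\varepsilon$, we may assume that $\norm{e^{-\ii tY}}$
decays exponentially as $t\to\infty$. Then
$A=\int_0^\infty e^{\ii tY^*}e^{-\ii tY}\,dt$ is positive and invertible.
Integrating the derivative of the integrand gives $\ii(Y^*A-AY)=-I$. Multiply by
$A^{-1}$ and take the trace to get $2\im\tau(Y)=-\tau(A^{-1})\leq0$.
\end{proof}

\begin{lemma}\label{fin}
Let $k\geq2$ and $\tau(I)<\infty$. Let $H,V\in\M$ be self-adjoint, with $\spec V$
finite. Then there is a real measure $\mu$ with $\norm\mu\leq\tau(|V|^k)$ and
\begin{equation}\label{res}
\tau\big[\big((z-H)^{-1}V\big)^k\big]=\int_\R\frac{d\mu(t)}{(z-t)^k},
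\qquad z\in\C_+.
\end{equation}
\end{lemma}

\begin{proof}
For $z\in\C_+$ and $b\in\R$, put $G=(z-H)^{-1}$ and $X=G(V-b)$. For $\zeta\neq0$,
\[
\zeta-X=\zeta G\,\big(z-H-\zeta^{-1}(V-b)\big).
\]
Suppose that $\zeta$ is real, or that $\im\zeta<0$ and $b>\norm V$. Then the last
factor has imaginary part at least $\im z$, so $\zeta\notin\spec X$ and
\begin{equation}\label{bd}
\norm{\zeta(\zeta-X)^{-1}}\leq\norm{z-H}/\im z.
\end{equation}
Let $\Gamma$ be the positively oriented boundary of the half-disc
$\{|\zeta|<r,\ \im\zeta<0\}$, where $r>\norm X$, and define
\[
h_j(z,b)=\frac1{2\pi\ii}\int_\Gamma\zeta^j\,\tau\big[(\zeta-X)^{-1}\big]\,d\zeta,
\qquad j\geq1.
\]
This does not depend on $r$. By \eqref{bd} and dominated convergence, $h_j$ is
continuous on $\C_+\times\R$ and holomorphic in $z$. By Cauchy's formula, its
$z$-derivatives are jointly continuous as well.

If $b\notin\spec V$, then $X$ is invertible and so has no real spectrum. In this
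case $h_j=\tau[X^jP]$, where $P$ is the Riesz idempotent of $X$ for the lower
half-plane. In particular, $h_j=0$ for $b>\norm V$.

{\it Step 1.} Let $b\notin\spec V$. Lemma \ref{Lyap} with $Y=XP$ gives
$\im h_1\leq0$. For $z=\ii y$, the operator $P$ is also the Riesz idempotent of
$zX$ for the right half-plane. As $y\to\infty$, $zX$ tends in norm to the
invertible self-adjoint operator $V-b$, and hence $zXP\to(V-b)_+$. By Proposition
\ref{Nev},
\begin{equation}\label{h1}
h_1(z,b)=\int_\R\frac{d\omega_b(t)}{z-t},\qquad\omega_b\geq0,\qquad
\omega_b(\R)=\tau[(V-b)_+].
\end{equation}
Since $h_1$ is continuous, $b\mapsto\omega_b$ is weak$^*$ continuous off
$\spec V$.

{\it Step 2.} Let $b\notin\spec V$, and let $\partial$ be $\partial_z$ or
$\partial_b$. By cyclicity of the trace,
$\partial\,\tau[(\zeta-X)^{-1}]=\tau[(\zeta-X)^{-2}\partial X]$, and so
$\partial h_j=j\,\tau[X^{j-1}P\,\partial X]$. Now $\partial_zX=-GX$ and
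$\partial_bX=-G$. Therefore
\begin{equation}\label{key}
\frac{\partial_zh_j}{j}=-\tau[X^jPG]=\frac{\partial_bh_{j+1}}{j+1}.
\end{equation}
The function $h_{j+1}(z,\cdot)$ is continuous and vanishes for large $b$, and
\eqref{key} holds off a finite set. Thus, for every $b$,
\[
\frac{h_{j+1}(z,b)}{j+1}=-\int_b^\infty\frac{\partial_zh_j(z,c)}{j}\,dc.
\]
Using this $k-1$ times and then \eqref{h1}, we obtain
\[
h_k(z,0)=k\int_0^\infty\frac{b^{k-2}}{(k-2)!}(-\partial_z)^{k-1}h_1(z,b)\,db
=\int_\R\frac{d\mu^+(t)}{(z-t)^k}.
\]
Here $\mu^+=k(k-1)\int_0^\infty b^{k-2}\omega_b\,db$ is a positive measure of
mass
\[
k(k-1)\int_0^\infty b^{k-2}\,\tau[(V-b)_+]\,db=\tau(V_+^k).
\]

{\it Step 3.} Let $b=0$. The same construction for $-V$ gives a positive measure
$\mu^-$ of mass $\tau(V_-^k)$. After the substitution $\zeta\mapsto-\zeta$, it
satisfies
\[
\frac1{2\pi\ii}\int_{\Gamma'}\zeta^k\,\tau\big[(\zeta-X)^{-1}\big]\,d\zeta
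=(-1)^k\int_\R\frac{d\mu^-(t)}{(z-t)^k},
\]
where $\Gamma'$ is the positively oriented boundary of the upper half-disc. The
integrals over $\Gamma$ and $\Gamma'$ add up to the integral over the circle
$|\zeta|=r$, which is $\tau(X^k)$. So \eqref{res} holds with
$\mu=\mu^++(-1)^k\mu^-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ex}]
{\it Step 1.} Assume the hypotheses of Lemma \ref{fin}. Insert
$(z-H)^{-1}=-\ii\int_0^\infty e^{\ii s_jz}e^{-\ii s_jH}\,ds_j$ in the $j$th
factor on the left of \eqref{res} and substitute $s_j=s\theta_j$. The result is
\[
(-\ii)^k\int_0^\infty e^{\ii sz}\frac{s^{k-1}}{(k-1)!}\,\Phi_k(-s;H,V)\,ds.
\]
The right side of \eqref{res} is the same expression with $\widehat\mu(-s)$ in
place of $\Phi_k(-s;H,V)$. By uniqueness of the Laplace transform,
$\Phi_k=\widehat\mu$ on $(-\infty,0]$, and then on $\R$ by \eqref{sym}.

{\it Step 2.} Let $\tau$ be arbitrary. Assume that $H$ and $V$ have finite
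spectra and that the support projection $e$ of $V$ has finite trace. We cut down
as in the Weyl--von Neumann theorem. Let $E_1,\dots,E_N$ be the eigenprojections
of $H$, and let $q_j\leq E_j$ be the range projection of $E_je$. Then
$\tau(q_j)\leq\tau(e)$. The projection $q=\sum_jq_j$ thus has finite trace,
commutes with $H$, and satisfies $qe=e$. Hence $\Phi_k$ can be computed in
$q\M q$, where Step 1 applies.

{\it Step 3.} In general, choose real Borel functions $\varphi_n$, each with
finitely many values, such that $\varphi_n(t)\to t$ for all $t$. Let $\psi_n(t)$
be $t$ rounded toward $0$ to a multiple of $1/n$. Step 2 applies to the pair
$\varphi_n(H),\psi_n(V)$, and $\norm{\psi_n(V)}_k\leq\norm V_k$. By dominated
convergence, $\norm{\psi_n(V)-V}_k\to0$ and
$e^{\ii s\varphi_n(H)}\to e^{\ii sH}$ strongly. So \eqref{so} and H\"older's
inequality give $\Phi_k(s;\varphi_n(H),\psi_n(V))\to\Phi_k(s;H,V)$ for every $s$.
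Proposition \ref{BS} now provides $\mu$, which is real by \eqref{sym}.
\end{proof}

\begin{cor}\label{nu}
Let $k\geq2$ and $V=V^*\in\Lc_k$. There is a unique finite measure $\nu_k$ such
that $\tau[R_k(f)]=\int_\R f^{(k)}\,d\nu_k$ for all $f\in\W_k$. It is real, and
\[
\widehat{\nu_k}=F_k,\qquad\nu_k(\R)=\frac{\tau(V^k)}{k!},\qquad
\norm{\nu_k}\leq\frac{\tau(|V|^k)}{k!}.
\]
\end{cor}

\begin{proof}
The function $k!F_k$ is an average of the functions $\Phi_k(\cdot\,;H_x,V)$. By
Theorem \ref{ex}, Proposition \ref{BS} and \eqref{sym}, $F_k=\widehat{\nu_k}$ for
a real measure with the stated bound. Its mass is $F_k(0)$. The trace formula
follows from Lemma \ref{der}(ii) and Fubini's theorem. Testing on
$f(t)=e^{\ii st}$ gives uniqueness.
\end{proof}

\section{The main result}\label{sec:main}

Let $\mu_k$ be the finite measure with $\widehat{\mu_k}=\Phi_k(\cdot\,;H_0,V)$.
Since $\Lc_2\subset\Lc_{p-1}$ and $\mathfrak R_b\subset\W_p$, the next theorem
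contains all three cases of \cite[Theorem 4.1]{Sk}.

\begin{thm}\label{main}
Let $p\geq3$, let $H_0=H_0^*$ be affiliated with $\M$, and let
$V=V^*\in\Lc_{p-1}$. Then $\nu_p$ is absolutely continuous, with density
\begin{equation}\label{eta2}
\eta_p(t)=\frac{\tau(V^{p-1})}{(p-1)!}-\nu_{p-1}((-\infty,t))
-\frac{\mu_{p-1}((t,\infty))}{(p-1)!}.
\end{equation}
Consequently, $\norm{\eta_p}_{L^1}\leq\tau(|V|^p)/p!$ and
\[
\tau[R_p(f)]=\int_\R f^{(p)}(t)\,\eta_p(t)\,dt,\qquad f\in\W_p.
\]
Whenever a finite measure $m_{p-1}$ satisfying \eqref{m} exists, in particular
for $V\in\Lc_2$ in cases {\rm(a)--(c)}, the functions \eqref{eta2} and
\eqref{eta} agree almost everywhere.
\end{thm}

The proof uses two elementary lemmas.

\begin{lemma}\label{parts}
If $\alpha$ and $\beta$ are finite measures on $\R$ with
$\ii s\,\widehat\alpha(s)=\widehat\beta(s)$ for all $s$, then
$d\alpha(t)=\beta((t,\infty))\,dt$.
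\end{lemma}

\begin{proof}
For $g\in C_c^\infty(\R)$, Fourier inversion and Fubini's theorem give
\[
\int_\R g'\,d\alpha=\int_\R g\,d\beta=\int_\R g'(t)\,\beta((t,\infty))\,dt.
\]
Hence $d\alpha(t)-\beta((t,\infty))\,dt=c\,dt$ for a constant $c$. Integrating
over $[n,n+1]$ and letting $n\to\infty$ shows that $c=0$.
\end{proof}

\begin{lemma}\label{spl}
Let $k\geq2$ and $V=V^*\in\Lc_k$, and let $m_k$ be a finite measure satisfying
\eqref{m}. Let $\mu$ be the image of $\sigma_k\times m_k$ under the map
$(\theta,\bla)\mapsto\theta\cdot\bla$. Then $\widehat\mu=\Phi_k(\cdot\,;H_0,V)$
and, for all but countably many $t$,
\[
\mu((t,\infty))=\int_{\R^k}\dd{\la_k}{k-1}{(\la-t)_+^{k-1}}\,dm_k(\bla).
\]
\end{lemma}

\begin{proof}
Approximating the exponentials uniformly by simple functions, we get from
\eqref{m} that
\[
\tau\big[e^{\ii s\theta_1H_0}V\cdots e^{\ii s\theta_kH_0}V\big]
=\int_{\R^k}e^{\ii s\,\theta\cdot\bla}\,dm_k(\bla).
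\]
Integration in $\theta$ proves the first claim. For all but countably many $t$,
the hyperplanes $\{\la_j=t\}$ are $|m_k|$-null. For such $t$, the second claim
follows by integrating \eqref{HG} against $m_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\beta=\nu_{p-1}-\mu_{p-1}/(p-1)!$. Lemma \ref{der}(iii) with $k=p-1$ says
that $\ii s\,\widehat{\nu_p}(s)=\widehat\beta(s)$. By Lemma \ref{parts},
$d\nu_p(t)=\beta((t,\infty))\,dt$. Since $\nu_{p-1}(\R)=\tau(V^{p-1})/(p-1)!$,
this density equals \eqref{eta2} except at the atoms of $\nu_{p-1}$. The bound and
the trace formula are then those of Corollary \ref{nu}. The last assertion is
Lemma \ref{spl}, in which $\mu=\mu_{p-1}$ because the two measures have the same
Fourier transform.
\end{proof}

\begin{remark}\label{skip}
If the finite measures $\nu_k$ are taken from \cite{ds}, as they are in
\cite{Sk}, then Skripka's theorem follows without section \ref{sec:ex}. Indeed,
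Lemma \ref{spl} supplies $\mu_{p-1}$, and testing \eqref{tr} on exponentials gives
$\widehat{\nu_k}=F_k$. In cases (a) and (c), the derivation of \eqref{eta} is
unchanged. In case (b), only $\nu_2$ is needed: for $f\in\mathfrak R_b$, Lemma
\ref{der}(ii),(iii) and Fubini's theorem give
\[
\tau[R_3(f)]=\int_\R f''\,d\beta=\int_\R f'''(t)\,\beta((t,\infty))\,dt,
\]
because $f'''\in L^1(\R)$ and $f''(-\infty)=0$.
\end{remark}

\begin{remark}
If $p$ is even or $V\geq0$, Corollary \ref{nu} gives $\norm{\nu_p}\leq\nu_p(\R)$.
Then $\eta_p\geq0$, and the bound in Theorem \ref{main} is attained. For
$\M=\BH$, this positivity was deduced from \cite{Hei} by Pradhan and Skripka
\cite{PS}.
\end{remark}

\end{document}
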